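\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{{\mathbb{S}^2}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\avg}{\frac1\eps\int_1^{1+\eps}}
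\newcommand{\hu}{\widehat{u}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hE}{\widehat{\E}}

\title{Stochastic Navier--Stokes equations on a thin spherical domain:\\
a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Navier--Stokes equations with additive noise and free boundary conditions
are studied in a spherical shell of thickness $\eps$. A short proof is given of
the theorem of Brze\'zniak, Dhariwal and Le Gia that the radial averages of
martingale solutions converge in mean square, as $\eps\to0$, to a martingale
solution on the sphere. Tightness and the Skorokhod representation are replaced
by one deterministic Gronwall estimate, and the whole family is shown to converge.
\end{abstract}

\section{Introduction}\label{sec:intro}

The analysis of the Navier--Stokes equations (NSE) in thin domains by averaging
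across the domain goes back to Raugel and Sell \cite{RS93}. Temam and Ziane
\cite{TZ97} carried the method over to spherical shells, which model the
atmosphere, and showed that the averages of strong solutions tend to a solution
of the NSE on the sphere. Saito \cite{Saito05} treated weak solutions of the
Boussinesq system in the same geometry. More recently, Miura \cite{Miura25}
compared Leray--Hopf solutions in a shell with solutions on the sphere by a
weak--strong uniqueness argument. His result is deterministic, concerns the
Navier boundary conditions, and gives convergence when the data converge
strongly. Wang and Braunstein \cite{WB26} studied how the boundary conditions
determine the limiting viscous operator.

For random forces, Chueshov and Kuksin \cite{CK08} investigated the NSE and their
$\alpha$-approximation on $\mathbb{T}^2\times(0,\eps)$. Brze\'zniak, Dhariwal and
Le Gia proved the convergence of martingale solutions, for data which converge
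only weakly, in spherical shells \cite{BDL} and in flat domains \cite{BDLflat}.
The proof in \cite{BDL} rests on a Sobolev inequality in thin shells, the Aldous
condition, tightness in an intersection of four path spaces, the
Jakubowski--Skorokhod theorem, and a passage to the limit in each term of the
equation, including the stochastic integral.

The purpose of this article is to prove the main theorem of \cite{BDL} without
any of these steps. In the shell
$Q_\eps=\{y\in\R^3:1<|y|<1+\eps\}$, $0<\eps\le1$, we consider
\begin{equation}\label{eq:shell}
\begin{aligned}
du_\eps+[-\nu\Delta u_\eps+(u_\eps\cdot\nabla)u_\eps+\nabla p_\eps]\,dt
 &=f_\eps\,dt+\sum_{j=1}^Ng_\eps^j\,dW_\eps^j &&\text{in }Q_\eps\times(0,T),\\
\ddiv u_\eps&=0&&\text{in }Q_\eps\times(0,T),\\
u_\eps\cdot\vec n=0,\qquad \curl u_\eps\times\vec n&=0
 &&\text{on }\partial Q_\eps\times(0,T),
\end{aligned}
\end{equation}
with $u_\eps(0)=u_0^\eps$. Here $\nu>0$ is fixed, $\vec n$ is the outer normal and
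$W_\eps$ is an $\R^N$-valued Wiener process. The limit problem on the unit sphere
$\bbS$ is
\begin{equation}\label{eq:sphere}
du+[-\nu\boldsymbol{\Delta}'u+\nabla'_uu+\nabla'p]\,dt
 =f\,dt+\sum_{j=1}^Ng^j\,dW^j,\qquad \ddiv'u=0,\qquad u(0)=u_0,
\end{equation}
where $\boldsymbol{\Delta}'$ is the Laplace--de Rham operator.

The main result is Theorem~\ref{thm:main}. To prove it we write \eqref{eq:sphere}
as $\Lambda u=z$, where $z$ solves the \emph{linear} stochastic equation and
$\Lambda$ is a deterministic map. Gronwall's lemma shows that $\Lambda$ has a
Lipschitz inverse, in the $L^2$ norm of space and time, on sets of bounded energy.
It therefore suffices to check that the radial averages $\alpha_\eps$ satisfy
$\Lambda\alpha_\eps\to z$. This can be done one Fourier mode at a time, with a
fixed smooth test field, and needs only the one-dimensional Poincar\'e
inequality. The averages then form a Cauchy family. So the limit is constructed
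by the proof, as in \cite{BDL}, and no subsequence is extracted. If all shells
are driven by the same noise, the probability space does not change either.

Two hypotheses which the proof in \cite{BDL} uses, but its statement omits, are
made explicit here. The solutions must obey the usual energy estimates
(Remark~\ref{rem:energy}), and the noise coefficients must not concentrate in
time (Remark~\ref{rem:data}). The second condition holds for every integrability
exponent $p>2$ of the data. Appendix~\ref{sec:example} shows that for $p=2$ the
theorem is false without it.

The individual tools are known. The averaging operator and the radial Poincar\'e
inequality come from \cite{TZ97}, and the test fields are those of \cite{BDL}.
Removing an additive noise pathwise is an idea of Bensoussan and Temam
\cite{BT73}; see \cite[Chapter~15]{DZ96} for the $L^4$ setting and \cite{BGL15}
for the sphere. Estimating a difference of solutions in a negative norm is
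familiar from uniqueness proofs such as \cite{DAZ,GMT19}. Coupling solutions over
a common noise is due to Yamada and Watanabe \cite{YW71}. What we contribute is
the reduction of the thin shell limit to Proposition~\ref{prop:stab} and a linear
problem.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:avg} we estimate
the error made by averaging the equation. Section~\ref{sec:det} contains the
stability estimate on the sphere, and in Section~\ref{sec:snse} we state and
prove the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $y=rx$ with $r=|y|$ and $x\in\bbS$, so that $dy=r^2\,dr\,d\sigma(x)$. The
projection onto the tangent plane at $x$ is denoted by $\pi$. The surface gradient
$\nabla'$ acts on each Cartesian component of a vector field. Constants $C$ may
depend on $\nu$, $T$, $N$ and the bounds in our hypotheses, but never on $\eps$.

\subsection{Functional setting on the shell}

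Let
\[
\rH_\eps=\{u\in\mathbb{L}^2(Q_\eps):\ddiv u=0,\ u\cdot\vec n=0\text{ on }
\partial Q_\eps\},\qquad \rV_\eps=\rH_\eps\cap\mathbb{H}^1(Q_\eps).
\]
\emph{We divide all integrals over the shell by $\eps$}:
\[
(u,v)_{\rH_\eps}=\frac1\eps\int_{Q_\eps}u\cdot v\,dy,\quad
(u,v)_{\rV_\eps}=\frac1\eps\int_{Q_\eps}\curl u\cdot\curl v\,dy,\quad
b_\eps(u,v,w)=\frac1\eps\int_{Q_\eps}(u\cdot\nabla)v\cdot w\,dy.
\]
The pairing $\langle\cdot,\cdot\rangle_\eps$ of $\rV_\eps'$ with $\rV_\eps$ extends
$(\cdot,\cdot)_{\rH_\eps}$. Thus our norms in $\rH_\eps$, $\rV_\eps$ and
$\rV_\eps'$ are $\eps^{-1/2}$ times those of \cite{BDL}.

\subsection{Functional setting on the sphere}

Let $\rH$ be the space of divergence free tangent fields in $\mathbb{L}^2(\bbS)$,
with inner product $(\cdot,\cdot)$, and let $\rV=\rH\cap\mathbb{H}^1(\bbS)$. The
following facts are standard, see e.g.\ \cite{BGL15}. The Stokes operator
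$\rA=-\boldsymbol{\Delta}'$ has an orthonormal basis of smooth eigenfields $e_k$ in
$\rH$, with eigenvalues $2=\lambda_1\le\lambda_2\le\dots\to\infty$. The norm
$\|v\|_\rV=\|\curl'v\|_{L^2}=\|\rA^{1/2}v\|_\rH$ is equivalent to the
$\mathbb{H}^1$ norm. Moreover $\|v\|_{\rV'}=\|\rA^{-1/2}v\|_\rH$,
$\|v\|_{\mathbb{H}^2}\le C\|\rA v\|_\rH$, and
\begin{equation}\label{eq:eigen}
(\curl'w,\curl'e_k)=\lambda_k(w,e_k)\quad\text{for every tangent field }
w\in\mathbb{H}^1(\bbS).
\end{equation}
We also use the two-dimensional Ladyzhenskaya inequality
\begin{equation}\label{eq:lad}
\|h\|_{L^4}^2\le C\|h\|_{L^2}\|h\|_{H^1},\qquad h\in H^1(\bbS).
\end{equation}
For $v,w\in\rH\cap\mathbb{L}^4$ define $B(v,w)\in\rV'$ by
\[
\langle B(v,w),\phi\rangle=-\int_\bbS w\cdot(v\cdot\nabla')\phi\,d\sigma,
\qquad\phi\in\rV,
\]
and put $B(v)=B(v,v)$. For $v,w\in\rV$ this equals $(\nabla'_vw,\phi)$. Clearly
$\|B(v,w)\|_{\rV'}\le C\|v\|_{L^4}\|w\|_{L^4}$. Set
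\[
\cH_T=L^2(0,T;\rH),\qquad \cX_T=L^4(0,T;\rH\cap\mathbb{L}^4),\qquad
\|v\|_\cE^2=\operatorname*{ess\,sup}_{t\le T}\|v\|_\rH^2+\int_0^T\|v\|_\rV^2\,dt .
\]
The functional $\|\cdot\|_\cE:\cH_T\to[0,\infty]$ is lower semicontinuous, and
$\|v\|_{\cX_T}\le C\|v\|_\cE$ by \eqref{eq:lad}.

The only existence result that we need is linear, see
\cite[Theorem~4.2.4]{PR07}. For deterministic $u_0\in\rH$, $f\in L^2(0,T;\rV')$
and $g^j\in\cH_T$, the equation
\begin{equation}\label{eq:linear}
dz+\nu\rA z\,dt=f\,dt+\sum_{j=1}^Ng^j\,dW^j,\qquad z(0)=u_0,
\end{equation}
has a unique solution with paths in $C([0,T];\rH)\cap L^2(0,T;\rV)$, and
\begin{equation}\label{eq:linest}
\E\|z\|_\cE^2\le C\Big(\|u_0\|_\rH^2+\|f\|^2_{L^2(0,T;\rV')}
 +\sum_j\|g^j\|_{\cH_T}^2\Big).
\end{equation}
Each $(z(t),e_k)$ is a constant plus a Wiener integral over $[0,t]$ with a
deterministic integrand. Hence $z$ is adapted to the augmented filtration of $W$,
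and the law of $(W,z)$ does not depend on the probability space.

\section{The averaging operator and its properties}\label{sec:avg}

For a vector field $u$ on $Q_\eps$ and a tangent field $\phi$ on $\bbS$ put
\[
U(r,x)=r\,u(rx),\qquad M_\eps u=\avg\pi U(r,\cdot)\,dr,\qquad
R\phi(rx)=\frac{\phi(x)}r .
\]
The operator $M_\eps$ is the radial average $\mathring M_\eps$ of \cite{BDL}. In
polar coordinates,
\begin{equation}\label{eq:dual}
\|u\|_{\rH_\eps}^2=\avg\|U(r)\|_{L^2}^2\,dr,\qquad
\frac1\eps\int_{Q_\eps}u\cdot R\phi\,dy=(M_\eps u,\phi),
\end{equation}
and
\begin{equation}\label{eq:curl}
x\cdot\curl u(rx)=\frac{\curl'\pi U(r)}{r^2},\qquad
\curl R\phi=\frac{\curl'\phi}{r^2}\,x,\qquad
\ddiv R\phi=\frac{\ddiv'\phi}{r^2}.
\end{equation}
So $R$ maps $\rV$ into $\rV_\eps$ with norm at most $1$. In accordance with
\eqref{eq:dual}, we extend $M_\eps$ to a contraction $\rV_\eps'\to\rV'$ by
$\langle M_\eps h,\phi\rangle=\langle h,R\phi\rangle_\eps$. For a smooth function
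$\psi$ on $\bbS$, the field $R\nabla'\psi$ is the gradient of $\psi(y/|y|)$ and is
therefore orthogonal to $\rH_\eps$. Hence $M_\eps$ maps $\rH_\eps$ into $\rH$.

The first lemma is the classical div--curl identity
\cite[Section~3.1.1]{Grisvard}, with the terms on the two boundary spheres
combined into a volume integral; compare \cite{WB26}.

\begin{lemma}\label{lem:identity}
For every $u\in\rV_\eps$,
\[
\|u\|_{\rV_\eps}^2=\avg\Big(\|\partial_rU\|_{L^2}^2
 +r^{-2}\|\nabla'U\|_{L^2}^2\Big)dr .
\]
\end{lemma}

\begin{proof}
First let $u$ be smooth with $u\cdot y=0$ on $\partial Q_\eps$, not necessarily
divergence free, and put
\[
X=(u\cdot\nabla)u-u\ddiv u+|u|^2\frac y{|y|^2}.
\]
On $\partial Q_\eps$ we have $X\cdot y=(u\cdot\nabla)(u\cdot y)=0$, because this is
a tangential derivative of a function which vanishes there. Since
$\sum_{i,j}\partial_iu_j\,\partial_ju_i=|\nabla u|^2-|\curl u|^2$,
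\[
\ddiv X+|\curl u|^2+(\ddiv u)^2
=|\nabla u|^2+\frac2r\,u\cdot\partial_ru+\frac{|u|^2}{r^2}
=\frac{|\partial_rU|^2}{r^2}+\frac{|\nabla'U|^2}{r^4}.
\]
Integrate over $Q_\eps$; the term $\ddiv X$ contributes nothing. Any
$u\in\rV_\eps$ is an $\mathbb{H}^1$ limit of such smooth fields, as one sees by
approximating $\pi u$ and $u\cdot x\in H^1_0(Q_\eps)$ separately. The identity
follows.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $u\in\rV_\eps$ and $a=M_\eps u$. Then $a\in\rV$ and
\[
\|a\|_\rH\le\|u\|_{\rH_\eps},\qquad \|a\|_\rV\le2\|u\|_{\rV_\eps},\qquad
\avg\|U(r)-a\|_{L^2}^2\,dr\le\eps^2\|u\|_{\rV_\eps}^2 .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from the Cauchy--Schwarz inequality, \eqref{eq:dual}
and the first formula in \eqref{eq:curl}. For almost every $x$, the tangential
part of $r\mapsto U(r,x)-a(x)$ has mean zero, and its normal part vanishes at
$r=1$. The Poincar\'e inequality on an interval of length $\eps$ gives
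$\int|U-a|^2dr\le\eps^2\int|\partial_rU|^2dr$. Integrate over $\bbS$ and apply
Lemma~\ref{lem:identity}.
\end{proof}

We can now compare the Navier--Stokes operators on the shell and on the sphere.

\begin{lemma}\label{lem:error}
For $u\in\rV_\eps$, $a=M_\eps u$ and $k\ge1$ let
\[
\rho_k^\eps(u)=\nu(u,Re_k)_{\rV_\eps}+b_\eps(u,u,Re_k)
 -\langle\nu\rA a+B(a),e_k\rangle .
\]
Then $|\rho_k^\eps(u)|\le C_k\,\eps\,
\big(1+\|u\|_{\rH_\eps}^2+\|u\|_{\rV_\eps}^2\big)$.
\end{lemma}

\begin{proof}
The field $\Phi=Re_k$ is smooth on $\R^3\setminus\{0\}$, and $\nabla\Phi$ is
homogeneous of degree $-2$. For $w\in L^2(\bbS;\R^3)$ put
\[
F(w)=\int_\bbS\big[\nu\lambda_k\,w\cdot e_k-w\cdot(w\cdot\nabla)\Phi\big]\,d\sigma .
\]
Since $a$ is tangent, $F(a)=\langle\nu\rA a+B(a),e_k\rangle$. By \eqref{eq:curl}
and \eqref{eq:eigen},
\[
(u,\Phi)_{\rV_\eps}=\avg r^{-2}(\curl'\pi U,\curl'e_k)\,dr
=\avg r^{-2}\lambda_k(U,e_k)\,dr .
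\]
By integration by parts and homogeneity,
\[
b_\eps(u,u,\Phi)=-b_\eps(u,\Phi,u)
=-\avg r^{-2}\int_\bbS U\cdot(U\cdot\nabla)\Phi(x)\,d\sigma\,dr .
\]
Therefore
\[
\rho_k^\eps(u)=\avg\big[r^{-2}F(U(r))-F(a)\big]\,dr .
\]
As $0\le1-r^{-2}\le2\eps$, the integrand is bounded in absolute value by
\[
C_k\big(1+\|U(r)\|_{L^2}+\|a\|_\rH\big)\|U(r)-a\|_{L^2}
+C_k\,\eps\big(1+\|a\|_\rH^2\big).
\]
The Cauchy--Schwarz inequality in $r$ and Lemma~\ref{lem:avg} complete the proof.
\end{proof}

\section{Navier--Stokes equations on the sphere}\label{sec:det}

For $v\in\cX_T$ we have $B(v)\in L^2(0,T;\rV')$. Let $Sv$ be the solution of the
linear problem
\begin{equation}\label{eq:S}
\frac d{dt}Sv+\nu\rA Sv=B(v),\qquad Sv(0)=0,
\end{equation}
and define
\[
\Lambda v=v+Sv .
\]
By \eqref{eq:linest} without noise, $S:\cX_T\to C([0,T];\rH)$ is continuous and
\begin{equation}\label{eq:Sbound}
\|Sv\|_\cE\le C\|v\|_{\cX_T}^2\le C\|v\|_\cE^2 .
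\end{equation}
Also, $(Sv(t),e_k)=\int_0^te^{-\nu\lambda_k(t-s)}\langle B(v),e_k\rangle\,ds$ and
$|\langle B(v,w),e_k\rangle|\le C_k\|v\|_\rH\|w\|_\rH$. Hence, for
$v_n,v\in\cX_T$,
\begin{equation}\label{eq:closed}
v_n\to v\text{ in }\cH_T\quad\Longrightarrow\quad
(\Lambda v_n,e_k)\to(\Lambda v,e_k)\text{ in }L^2(0,T)\text{ for every }k.
\end{equation}
The main result of this section is the following estimate.

\begin{proposition}\label{prop:stab}
For all $v_1,v_2\in\cX_T$,
\[
\|v_1-v_2\|_{\cH_T}\le2\exp\Big(C\|v_1\|_{\cX_T}^4+C\|v_2\|_{\cX_T}^4\Big)
\,\|\Lambda v_1-\Lambda v_2\|_{\cH_T}.
\]
\end{proposition}

\begin{proof}
Put $w=v_1-v_2$, $s=Sv_1-Sv_2$, $\zeta=\Lambda v_1-\Lambda v_2=w+s$ and
$m=\|v_1\|_{L^4}+\|v_2\|_{L^4}$. Then $s\in H^1(0,T;\rV')$, $s(0)=0$ and
\[
s'+\nu\rA s=B(w,v_1)+B(v_2,w).
\]
We test this equation with $\rA^{-1}s$. By \eqref{eq:lad},
$\|\nabla'\rA^{-1}s\|_{L^4}^2\le C\|s\|_{\rV'}\|s\|_\rH$. The H\"older and Young
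inequalities give
\begin{align*}
\frac12\frac d{dt}\|s\|_{\rV'}^2+\nu\|s\|_\rH^2
&\le m\,\|w\|_\rH\,\|\nabla'\rA^{-1}s\|_{L^4}
\le Cm\big(\|s\|_\rH+\|\zeta\|_\rH\big)^{3/2}\|s\|_{\rV'}^{1/2}\\
&\le\frac\nu2\|s\|_\rH^2+\frac\nu2\|\zeta\|_\rH^2+Cm^4\|s\|_{\rV'}^2 .
\end{align*}
By Gronwall's lemma,
$\|s\|_{\cH_T}^2\le\exp\big(C\int_0^Tm^4dt\big)\|\zeta\|_{\cH_T}^2$.
Since $w=\zeta-s$, the claim follows.
\end{proof}

\section{Stochastic NSE on thin spherical domains}\label{sec:snse}

We begin with the hypotheses on the data, which are deterministic.

\begin{assumption}\label{ass:data}
Let $u_0^\eps\in\rH_\eps$, $f_\eps\in L^2(0,T;\rV_\eps')$,
$g_\eps^j\in L^2(0,T;\rH_\eps)$, and let $u_0\in\rH$, $f\in L^2(0,T;\rV')$,
$g^j\in\cH_T$. We assume the following.
\begin{itemize}
\item[(i)] The numbers
$D_\eps=\|u_0^\eps\|_{\rH_\eps}^2+\int_0^T\big(\nu^{-1}\|f_\eps\|_{\rV_\eps'}^2
+\sum_j\|g_\eps^j\|_{\rH_\eps}^2\big)dt$ are bounded.
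\item[(ii)] As $\eps\to0$, $M_\eps u_0^\eps\rightharpoonup u_0$ in $\rH$ and, for
almost every $t$, $M_\eps f_\eps(t)\rightharpoonup f(t)$ in $\rV'$ and
$M_\eps g_\eps^j(t)\rightharpoonup g^j(t)$ in $\rH$.
\item[(iii)] The functions $t\mapsto\|M_\eps g_\eps^j(t)\|_\rH^2$ are uniformly
integrable on $(0,T)$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:data}
In our normalisation, \cite{BDL} assumes (ii), the boundedness of $u_0^\eps$, and
the boundedness of $f_\eps$ and $g_\eps^j$ in $L^p$ in time, with $p\ge2$. This
gives (i), and it gives (iii) as soon as $p>2$. The argument in
\cite[Section~6.3]{BDL} uses these bounds with $p=4$. For $p=2$, condition (iii)
cannot be dropped, see Appendix~\ref{sec:example}.
\end{remark}

\begin{definition}\label{def:shell}
A martingale solution of \eqref{eq:shell} consists of a filtered probability
space, a Wiener process $W_\eps$ on it, and a progressively measurable process
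$u_\eps$ with weakly continuous paths in $\rH_\eps$, such that
\[
Y_\eps:=\sup_{t\le T}\|u_\eps\|_{\rH_\eps}^2+\nu\int_0^T\|u_\eps\|_{\rV_\eps}^2dt
\]
has finite expectation and, for all $v\in\rV_\eps$ and $t\in[0,T]$, almost surely,
\begin{multline}\label{eq:weak}
(u_\eps(t),v)_{\rH_\eps}+\int_0^t\big[\nu(u_\eps,v)_{\rV_\eps}
 +b_\eps(u_\eps,u_\eps,v)\big]ds\\
=(u_0^\eps,v)_{\rH_\eps}+\int_0^t\langle f_\eps,v\rangle_\eps\,ds
 +\sum_j\int_0^t(g_\eps^j,v)_{\rH_\eps}\,dW_\eps^j .
\end{multline}
It satisfies the \emph{energy inequality} if, almost surely, for almost every $t$,
\begin{equation}\label{eq:energy}
\|u_\eps(t)\|_{\rH_\eps}^2+2\nu\int_0^t\|u_\eps\|_{\rV_\eps}^2ds
\le\|u_0^\eps\|_{\rH_\eps}^2+\int_0^t\Big(2\langle f_\eps,u_\eps\rangle_\eps
 +\sum_j\|g_\eps^j\|_{\rH_\eps}^2\Big)ds+2\mu_\eps(t),
\end{equation}
where $\mu_\eps(t)=\sum_j\int_0^t(g_\eps^j,u_\eps)_{\rH_\eps}dW_\eps^j$.
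\end{definition}

\begin{definition}\label{def:sphere}
A martingale solution of \eqref{eq:sphere} consists of a filtered probability
space, a Wiener process $W$ on it, and a progressively measurable process $u$
with paths in $C([0,T];\rH)\cap L^2(0,T;\rV)$, such that $\E\|u\|_\cE^2<\infty$
and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:weaksphere}
u(t)+\int_0^t\big[\nu\rA u+B(u)\big]ds
=u_0+\int_0^tf\,ds+\sum_j\int_0^tg^j\,dW^j\quad\text{in }\rV'.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:data} hold. For each $\eps$ let $(W_\eps,u_\eps)$ be a
martingale solution of \eqref{eq:shell}, and put $\alpha_\eps=M_\eps u_\eps$.
Suppose that these solutions satisfy the energy inequality, or are limits in law
in $L^2(0,T;\rH_\eps)$ of Galerkin approximations, or merely satisfy
\begin{equation}\label{eq:moments}
\sup_\eps\E\Big[\sup_{t\le T}\|u_\eps\|_{\rH_\eps}^q
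 +\int_0^T\|u_\eps\|_{\rV_\eps}^2dt\Big]<\infty\quad\text{for some }q>2.
\end{equation}
Then there are a martingale solution
$(\widehat\Omega,\widehat{\mathcal F},\widehat{\mathbb F},\widehat\bbP,\hW,\hu)$
of \eqref{eq:sphere} and processes $\ha_\eps$ on $\widehat\Omega$ such that
$(\hW,\ha_\eps)$ has the law of $(W_\eps,\alpha_\eps)$ and
\[
\ha_\eps\to\hu\quad\text{in }L^2(\widehat\Omega\times[0,T]\times\bbS)
\quad\text{as }\eps\to0.
\]
If all $u_\eps$ are defined on one probability space and driven by one Wiener
process, we may keep this space and this process and take $\ha_\eps=\alpha_\eps$.
\end{theorem}

\begin{remark}\label{rem:energy}
In three dimensions It\^o's formula cannot be applied to
$\|u_\eps\|_{\rH_\eps}^2$ on the basis of \eqref{eq:weak} alone. In
\cite[Section~6.1]{BDL}, both \eqref{eq:energy} and \eqref{eq:moments} are derived
formally, with the explanation that the estimates are inherited from the Galerkin
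construction of the solution. Theorem~\ref{thm:main} thus covers all solutions to
which that proof applies. We make no claim about solutions which obey no uniform
energy bound.
\end{remark}

\subsection{Estimates}

\begin{lemma}\label{lem:moments}
Let Assumption~\ref{ass:data}(i) hold. If the $u_\eps$ satisfy the energy
inequality, or are limits in law of Galerkin approximations, then
\eqref{eq:moments} holds with $q=4$.
\end{lemma}

\begin{proof}
Since $2\langle f_\eps,u_\eps\rangle_\eps\le\nu\|u_\eps\|_{\rV_\eps}^2
+\nu^{-1}\|f_\eps\|_{\rV_\eps'}^2$, inequality \eqref{eq:energy} gives
$Y_\eps\le2D_\eps+4\sup_t|\mu_\eps|$. The quadratic variation of $\mu_\eps$ is at
most $D_\eps Y_\eps$. By Doob's inequality,
\[
\E Y_\eps^2\le8D_\eps^2+128\,D_\eps\,\E Y_\eps<\infty .
\]
As $\E Y_\eps\le(\E Y_\eps^2)^{1/2}$, we get $\E Y_\eps^2\le CD_\eps^2$. Galerkin
approximations satisfy \eqref{eq:energy} by the finite-dimensional It\^o formula,
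so they obey the same bound. It passes to their limits in law because $Y_\eps$ is
a lower semicontinuous functional on $L^2(0,T;\rH_\eps)$.
\end{proof}

From now on we use only \eqref{eq:moments}. Together with Lemmas~\ref{lem:avg}
and~\ref{lem:error} it yields
\begin{equation}\label{eq:bounds}
\E\|\alpha_\eps\|_\cE^2+\E\|\alpha_\eps\|_{\cH_T}^q\le C,\qquad
\E\int_0^T|\rho_k^\eps(u_\eps)|\,dt\le C_k\,\eps .
\end{equation}

\subsection{Convergence of the linear part}

Let $z_\eps$ be the solution of \eqref{eq:linear} with the \emph{limit} data
$u_0,f,g^j$ and the Wiener process $W_\eps$.

\begin{lemma}\label{lem:linear}
$\E\|\Lambda\alpha_\eps-z_\eps\|_{\cH_T}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $\xi^\eps=\Lambda\alpha_\eps-z_\eps$ and $\xi_k^\eps=(\xi^\eps,e_k)$. Take
$v=Re_k$ in \eqref{eq:weak}, add equation \eqref{eq:S} for $S\alpha_\eps$ and
subtract equation \eqref{eq:linear} for $z_\eps$, both tested with $e_k$. The
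terms $\langle B(\alpha_\eps),e_k\rangle$ cancel, and we obtain
\begin{equation}\label{eq:mode}
\xi_k^\eps(t)+\nu\lambda_k\int_0^t\xi_k^\eps\,ds=\eta_k^\eps(t),
\end{equation}
where
\begin{align*}
\eta_k^\eps(t)={}&(M_\eps u_0^\eps-u_0,e_k)
 +\int_0^t\langle M_\eps f_\eps-f,e_k\rangle\,ds\\
&+\sum_j\int_0^t(M_\eps g_\eps^j-g^j,e_k)\,dW_\eps^j
 -\int_0^t\rho_k^\eps(u_\eps)\,ds .
\end{align*}
By Assumption~\ref{ass:data} and Vitali's theorem, the first term tends to $0$,
the integrand of the second tends to $0$ in $L^1(0,T)$, and the integrands of the
third tend to $0$ in $L^2(0,T)$. Doob's inequality and \eqref{eq:bounds} then give
$\E\sup_t|\eta_k^\eps|\to0$. The solution of \eqref{eq:mode} is
\[
\xi_k^\eps(t)=\eta_k^\eps(t)
 -\nu\lambda_k\int_0^te^{-\nu\lambda_k(t-s)}\eta_k^\eps(s)\,ds,
\]
so $\sup_t|\xi_k^\eps|\le2\sup_t|\eta_k^\eps|$. On the other hand,
$\E\|\xi^\eps\|_\cE\le C$ by \eqref{eq:bounds}, \eqref{eq:Sbound} and
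\eqref{eq:linest}. Hence, for every $n$,
\[
\E\|\xi^\eps\|_{\cH_T}\le2\sqrt T\sum_{k<n}\E\sup_t|\eta_k^\eps|
 +C\lambda_n^{-1/2}.
\]
Let $\eps\to0$ and then $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Step 1. A common noise.}
If the solutions already share their probability space and Wiener process, then
$z_\eps$ does not depend on $\eps$, and we simply put hats on all objects.

Otherwise we use the transfer theorem \cite[Theorem~6.10]{Kallenberg}: if
$(\xi,\eta)$ is a random element of a product of Polish spaces, $\widehat\xi$ has
the law of $\xi$, and $\vartheta$ is uniform on $[0,1]$ and independent of
$\widehat\xi$, then $(\widehat\xi,F(\widehat\xi,\vartheta))$ has the law of
$(\xi,\eta)$ for some Borel map $F$. Let $\widehat\Omega$ carry a Wiener process
$\hW$ and an independent uniform variable, and let $\hz$ solve \eqref{eq:linear}
with $\hW$. As $(\hW,\hz)$ has the law of $(W_\eps,z_\eps)$, there are
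$\cX_T$-valued random variables $\ha_\eps$ such that $(\hW,\hz,\ha_\eps)$ has the
law of $(W_\eps,z_\eps,\alpha_\eps)$.

In both cases $\ha_\eps$ satisfies the first bound in \eqref{eq:bounds}, and by
Lemma~\ref{lem:linear}
\begin{equation}\label{eq:toz}
\hE\|\Lambda\ha_\eps-\hz\|_{\cH_T}\to0 .
\end{equation}
We let $\widehat{\mathbb F}=(\widehat{\mathcal F}_t)$ be the augmented filtration
of $\hW$.

\medskip\noindent
\textbf{Step 2. Convergence.}
By \eqref{eq:bounds}, $\widehat\bbP(\|\ha_\eps\|_{\cX_T}>L)\le CL^{-2}$. So
Proposition~\ref{prop:stab} gives, for all $\kappa,L>0$,
\[
\widehat\bbP\big(\|\ha_\eps-\ha_\delta\|_{\cH_T}>\kappa\big)
\le\frac C{L^2}+\frac{2e^{CL^4}}\kappa\,
\hE\|\Lambda\ha_\eps-\Lambda\ha_\delta\|_{\cH_T}.
\]
Let $\eps,\delta\to0$, using \eqref{eq:toz}, and then $L\to\infty$. We see that
$(\ha_\eps)$ is Cauchy in probability in $\cH_T$. It is bounded in
$L^q(\widehat\Omega;\cH_T)$ with $q>2$, so it converges in
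$L^2(\widehat\Omega;\cH_T)$ to some $\hu$. This is the asserted convergence.

\medskip\noindent
\textbf{Step 3. The limit is a martingale solution.}
Choose a sequence $\eps\to0$ along which $\ha_\eps\to\hu$ and
$\Lambda\ha_\eps\to\hz$ in $\cH_T$ almost surely. By Fatou's lemma
$\hE\|\hu\|_\cE^2<\infty$; in particular $\hu\in\cX_T$ almost surely. Now
\eqref{eq:closed} shows that $\Lambda\hu=\hz$, that is,
\[
\hu=\hz-S\hu .
\]
The right-hand side is a version of $\hu$ with paths in
$C([0,T];\rH)\cap L^2(0,T;\rV)$. Subtracting \eqref{eq:S} from \eqref{eq:linear}
gives \eqref{eq:weaksphere}.

It remains to check that $\hu$ is adapted. Fix $t\in(0,T]$ and let $\Lambda_t$ be
the map $\Lambda$ on the interval $(0,t)$. It is continuous from $\cX_t$ to
$\cH_t$, and injective by Proposition~\ref{prop:stab}. A continuous injection
between Polish spaces has a Borel range and a Borel inverse
\cite[Corollary~15.2]{Kechris}. Hence
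$\hu|_{(0,t)}=\Lambda_t^{-1}(\hz|_{(0,t)})$ is $\widehat{\mathcal F}_t$-measurable,
and so is $\hu(t)=\hz(t)-S\hu(t)$. Being continuous and adapted, $\hu$ is
progressively measurable. The proof is complete. \qed

\begin{remark}
Every martingale solution of \eqref{eq:sphere} satisfies $\Lambda u=z$, by
uniqueness for \eqref{eq:linear}. Proposition~\ref{prop:stab} therefore also
gives pathwise uniqueness on the sphere, and the limit $\hu=\Lambda^{-1}\hz$ does
not depend on which solutions $u_\eps$ were chosen.
\end{remark}

\appendix

\section{The endpoint exponent \texorpdfstring{$p=2$}{p=2}}\label{sec:example}

We show that Assumption~\ref{ass:data}(iii) cannot be omitted. Let $e_1$ be the
normalised rotation field $c\,(0,0,1)\times x$. Then $\lambda_1=2$, and
$\langle B(v),e_1\rangle=0$ for all $v\in\rV$, because
$v\cdot((0,0,1)\times v)=0$. Take $N=1$ and
\[
u_0^\eps=Re_1,\quad u_0=e_1,\qquad f_\eps=0,\quad f=0,\qquad
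g_\eps(t)=\eps^{-1/2}\mathbf 1_{(0,\eps)}(t)\,Re_1,\quad g=0 .
\]
Then $D_\eps\le2$ and $M_\eps g_\eps(t)\to0$ for every $t$. So (i) and (ii) hold,
as do the hypotheses of \cite{BDL} with $p=2$.

Let $u_\eps$ be martingale solutions given by the Galerkin method, as in
\cite{FG95}. Lemma~\ref{lem:moments}, and hence \eqref{eq:bounds}, does not use
(iii). By \eqref{eq:weak} with $v=Re_1$, the coefficient
$a_\eps=(\alpha_\eps,e_1)$ satisfies
\[
a_\eps(t)+2\nu\int_0^ta_\eps\,ds
=1+\eps^{-1/2}W_\eps(t\wedge\eps)-\int_0^t\rho_1^\eps(u_\eps)\,ds .
\]
The right-hand side converges in law in $L^2(0,T)$ to the constant function
$1+\gamma$, where $\gamma$ is a standard Gaussian variable. Thus $a_\eps$
converges in law to $(1+\gamma)e^{-2\nu t}$. But every solution of
\eqref{eq:sphere} with these data has $(u(t),e_1)=e^{-2\nu t}$. Consequently no
subsequence of $(\alpha_\eps)$ converges to a solution, even in law.

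\end{document}
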